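# Products of spheres of positive $k^{\rm th}$-intermediate Ricci curvature with $k$ below the product bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riemannian product of round spheres of dimensions $2\le p\le q$ has $\operatorname{Ric}_k>0$ only for $k\ge q+1$. We show that the underlying manifold always carries a better metric, and that the improvement grows linearly with $p$. More precisely, there is an absolute constant $\delta>0$ such that $\mathbb S^p\times\mathbb S^q$ admits a metric of $\operatorname{Ric}_k>0$ with $k=q-\lfloor\delta p\rfloor$. A linear improvement also holds for any product of two compact rank one symmetric spaces of large dimension. The metrics imitate a diagonal Cheeger deformation, with a random bilinear map in place of the group action.

---

A Riemannian manifold has *positive $k^{\rm th}$-intermediate Ricci curvature*, written $\operatorname{Ric}_k>0$, when
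$$\sec(e_0,e_1)+\dots+\sec(e_0,e_k)>0$$
for all orthonormal tangent vectors $e_0,\dots,e_k$. The case $k=1$ is positive sectional curvature, and the condition weakens as $k$ grows. A product of two positively curved manifolds of dimensions $p\le q$ satisfies it exactly when $k\ge q+1$. We call $q+1$ the *product bound*. The quantitative form of Hopf's problem on products asks whether other metrics can beat this bound, and by how much.

Much is now known for small factors. Wilking's diagonal deformation gives $\operatorname{Ric}_2>0$ on $\mathbb S^3\times\mathbb S^3$ [DGM20], and the same condition was obtained on $\mathbb S^6\times\mathbb S^7$ and $\mathbb S^7\times\mathbb S^7$ in [DDGR24]. Following the work of Brendle and Hung on $\mathbb S^2\times\mathbb S^2$ [BH26], positive sectional curvature has been announced on several products, including $\mathbb S^n\times\mathbb S^n$ for $n\le7$ and $n=15$. For large factors, the diagonal Cheeger deformation of $\mathbb S^n\times\mathbb S^n$ reaches $k=n-1$. We know of no construction in the literature whose gain over the product bound is unbounded.

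The aim of this article is to beat the product bound on every product of two spheres, with a gain proportional to the dimension of the smaller one.

**Theorem A.** *There is a constant $\delta>0$ such that, for all $2\le p\le q$, the manifolds $\mathbb S^p\times\mathbb S^q$ and $\mathbb{RP}^p\times\mathbb{RP}^q$ admit metrics of $\operatorname{Ric}_k>0$ with*
$$k=q-\lfloor\delta p\rfloor .$$
*These metrics can be chosen arbitrarily $C^\infty$-close to the round product metric.*

The construction can be made invariant under the Hopf actions on both factors, which leads to the following.

**Theorem B.** *There are constants $\delta>0$ and $p_0$ with the following property. If $M_1$ and $M_2$ are compact rank one symmetric spaces of dimensions $p$ and $q$, where $p_0\le p\le q$, then $M_1\times M_2$ admits a metric of $\operatorname{Ric}_k>0$ for some $k\le q-\delta p$.*

These results do not determine the least possible $k$. Our constant $\delta$ is very small, and we obtain neither $\operatorname{Ric}_2>0$ nor any bound on $k$ independent of the dimension, as asked for in [DDGR24].

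## 1. Summary of Results

Here we state the two results behind Theorems A and B and record some consequences. Subsection 1.1 reduces the problem to linear algebra, Subsection 1.2 solves the algebraic problem, and Subsection 1.3 deals with quotients.

### 1.1. Coupled metrics

For a Euclidean space $V$, we give $\mathfrak{so}(V)$ the inner product $\langle B,B'\rangle=\frac12\operatorname{tr}(B^*B')$ and set $(a\wedge a')u=\langle a,u\rangle a'-\langle a',u\rangle a$. Then
$$\langle B,a\wedge a'\rangle=\langle Ba,a'\rangle,\qquad [B,a\wedge a']=Ba\wedge a'+a\wedge Ba'. \tag{1.1}$$
The covector at $(x,y)\in\mathbb S^p\times\mathbb S^q$ that is dual to $(v,w)$ in the round product will be identified with its momentum
$$\xi=(X,Y)=(x\wedge v,\;y\wedge w)\in\mathfrak{so}_{p+1}\oplus\mathfrak{so}_{q+1}.$$

Let $L\colon\mathfrak{so}_{q+1}\to\mathfrak{so}_{p+1}$ be linear and let $\phi\in C^\infty(\mathbb S^q)$. For small $t$, define a metric $g_t$ through its dual:
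$$g_t^*(\xi,\xi)=\bigl(1+t^3\phi(y)\bigr)|X|^2+|Y|^2+2t\langle X,LY\rangle. \tag{1.2}$$
When $p=q$, $L=\mathrm{id}$ and $\phi=0$, this is the diagonal Cheeger deformation, up to scaling and a change of parameter. The curvature of mixed planes is governed by
$$\kappa_L(X,Y)=\bigl\langle [X,LY],\,L[L^*X,Y]\bigr\rangle .$$

**Theorem C.** *Let $2\le k<p+q$. Suppose that*
$$\sum_{i=1}^k\Bigl(\kappa_L(x\wedge v_i,\,y\wedge w_i)+\tfrac12\operatorname{Hess}_y\phi(w_i,w_i)\Bigr)>0$$
*for all $(x,y)$ and all unit vectors $v_i\in T_x\mathbb S^p$, $w_i\in T_y\mathbb S^q$ of either of the following kinds:*

1. *the $v_i$ are all equal and the $w_i$ are orthonormal;*
2. *the $w_i$ are all equal and the $v_i$ are orthonormal.*

*Then $g_t$ has $\operatorname{Ric}_k>0$ for all sufficiently small $t>0$.*

For $L=\mathrm{id}$ one has $\kappa_L=|[X,Y]|^2$, so the hypothesis becomes a count of centralizer dimensions, as in [DGM20]. In $\mathfrak{so}_{n+1}$ these centralizers are large, and the count gives only $k=\max\{n-1,2\}$.

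### 1.2. Couplings from bilinear maps

For a general $L$, the function $\kappa_L$ changes sign. We therefore replace the centralizer count by a comparison between the trace and the largest eigenvalue of a quadratic form.

Let $V_1,V_2$ be Euclidean spaces and $\tau,\lambda>0$. We say that $L\colon\mathfrak{so}(V_2)\to\mathfrak{so}(V_1)$ has *type $(\tau,\lambda)$* if the following holds for $L$, and also for $L^*$ with $V_1$ and $V_2$ exchanged. For all orthonormal $x,v\in V_1$ and every unit $y\in V_2$, the quadratic form
$$w\longmapsto\kappa_L(x\wedge v,\,y\wedge w),\qquad w\in V_2,$$
has trace at least $\tau$ and all eigenvalues at most $\lambda$. Note that $\kappa_{L^*}(Y,X)=\kappa_L(X,Y)$.

**Theorem D.** *There are constants $N_0,\lambda$ with the following property. Let $N\ge N_0$ be an integer. For $i=1,2$, let $V_i$ be a Hermitian vector space over $\mathbb K_i\in\{\mathbb R,\mathbb C,\mathbb H\}$, of real dimension between $N$ and $2N$. Then there is a map $L\colon\mathfrak{so}(V_2)\to\mathfrak{so}(V_1)$ of type $(N,\lambda)$ such that $\langle X,LY\rangle$ is invariant under conjugating $X$ and $Y$ independently by unit scalars.*

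We build $L$ from a bilinear map $S$ on $V_1\times V_2$, with values in a Euclidean space, by the formula
$$\bigl\langle a\wedge a',\,L_S(c\wedge c')\bigr\rangle=\langle S(a,c),S(a',c')\rangle-\langle S(a,c'),S(a',c)\rangle. \tag{1.3}$$
For quaternion and octonion multiplication, $L_S$ is a multiple of a Lie algebra homomorphism. Such multiplications do not exist in large dimensions, so we choose $S$ at random.

### 1.3. Isometric quotients

Synge's Theorem rules out positive sectional curvature on $\mathbb{RP}^p\times\mathbb{RP}^q$. Indeed, its fundamental group has order four, and it is non-orientable when $p+q$ is odd. Taking $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$ in Theorem A gives the following.

**Corollary 1.1.** *There is $\varepsilon>0$ such that every sufficiently large dimension $n$ contains a closed manifold that admits $\operatorname{Ric}_k>0$ for some $k\le(\frac12-\varepsilon)n$, but admits no metric of $\sec>0$.*

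This should be compared with [DGM20, Theorem B], which gives $k\le n/2$ for $n\equiv0,1\pmod 4$. By Theorem 5.1 below, a linear gain is also inherited by products of two standard lens spaces of large dimension and by the associated circle bundles over $\mathbb{CP}^a\times\mathbb{CP}^b$.

### Structure of the article

Section 2 collects the results that we use and discusses earlier work. Theorem C is proved in Section 3 and Theorem D in Section 4. They are combined in Section 5 to prove Theorems A and B.

## 2. Background & Context

In this section we recall a curvature formula for Lie groups and two standard facts from probability. We then describe the origin of the ideas used below.

### 2.1. Curvature of invariant metrics

For covectors $\xi,\eta$, let $K_g(\xi,\eta)$ be the unnormalized sectional curvature of their $g$-duals. If $\pi\colon E\to M$ is a Riemannian submersion, O'Neill's formula gives
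$$K_M(\xi,\eta)\ge K_E(\pi^*\xi,\pi^*\eta).$$
In particular, $\operatorname{Ric}_k>0$ passes from $E$ to $M$ when $k<\dim M$.

Let $G$ be a compact Lie group with a bi-invariant metric, and let $\Psi$ be a self-adjoint endomorphism of $\mathfrak g\cong\mathfrak g^*$. For $\xi,\eta\in\mathfrak g$, put
$$Z=[\xi,\eta],\qquad E_\pm=[\Psi\xi,\eta]\pm[\xi,\Psi\eta],\qquad F=[\Psi\xi,\Psi\eta].$$

**Theorem 2.1** (Huizenga [Hu06, Theorem 2.1]). *For the left-invariant metric on $G$ whose dual is $\langle(I+t\Psi)\cdot,\cdot\rangle$, one has, uniformly for bounded $\xi,\eta$,*
$$K(\xi,\eta)=\tfrac14|Z|^2+\tfrac34t\langle\Psi Z,Z\rangle+t^2\gamma(\xi,\eta)+t^3\chi(\xi,\eta)+O(t^4).$$
*Here*
$$\gamma=-\tfrac34|\Psi Z|^2+\tfrac32\langle\Psi Z,E_+\rangle-\tfrac32\langle Z,F\rangle,$$
*and $\chi$ is a polynomial, symmetric in $\xi$ and $\eta$, which for $Z=0$ equals*
$$\tfrac34\langle\Psi E_+,E_+\rangle+\tfrac14\langle\Psi E_-,E_-\rangle-\bigl\langle\Psi[\Psi\xi,\xi],[\Psi\eta,\eta]\bigr\rangle-\langle E_+,F\rangle. \tag{2.1}$$

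Our $\Psi$ has the opposite sign to that of [Hu06]. We have also simplified $\gamma$ by means of the Jacobi identity, in the form
$$\tfrac14|E_-|^2-\tfrac14|E_+|^2-\langle[\Psi\xi,\xi],[\Psi\eta,\eta]\rangle=-\langle Z,F\rangle .$$
Inversion in $G$ shows that the same expansion holds for the right-invariant metric.

### 2.2. Nets and concentration

The unit sphere of $\mathbb R^m$ has an $\varepsilon$-net with at most $(1+2/\varepsilon)^m$ points [Ve18]. Replacing the arguments one at a time shows that the norm of an $r$-linear form is at most $(1-r\varepsilon)^{-1}$ times its maximal absolute value on a product of such nets, provided $r\varepsilon<1$.

We also use Gaussian concentration [Le01]. If $f$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then
$$\mathbb P\bigl(|f-\mathbb Ef|>u\bigr)\le2e^{-u^2/(2\ell^2)}. \tag{2.2}$$

### 2.3. Related results

Our starting point is the idea of [DGM20] to measure $\operatorname{Ric}_k$ by the directions that commute with a given one, and to remove such directions by a diagonal deformation. That deformation goes back to Cheeger [Ch73], and its use for $\operatorname{Ric}_2$ to Wilking.

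Deformations of the mixed block of the dual metric also appear in recent work on positive sectional curvature, such as [LP26, LX26]. For the low-dimensional examples, see [BH26, GFL26a, GFL26b, LP26, LPW26]. Further two-factor examples are $\mathbb S^6\times\mathbb S^7$, $\mathbb S^4\times\mathbb{CP}^3$ and $\mathbb{HP}^2\times\mathbb{HP}^2$ (arXiv:2612.20058, 2612.33113 and 2612.32132).

The net argument in Section 4 is a standard tool of asymptotic geometric analysis. The moment computation there is an elementary instance of asymptotic freeness [Vo91]. What is new here is the use of a random bilinear map to couple the two factors.

## 3. Coupled Metrics

In Subsection 3.1 we prove Theorem C. In Subsection 3.2 we show how maps of type $(\tau,\lambda)$ satisfy its hypothesis.

### 3.1. The third-order term and the proof of Theorem C

Let $G=\mathsf{SO}_{p+1}\times\mathsf{SO}_{q+1}$ and $\Psi(X,Y)=(LY,L^*X)$.

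**Lemma 3.1.** *If $\xi=(X,0)$ and $\eta=(0,Y)$, then $\chi(\xi,\eta)=\kappa_L(X,Y)$.*

*Proof.* We have $\Psi\xi=(0,L^*X)$ and $\Psi\eta=(LY,0)$. Hence $Z$, $F$ and $[\Psi\xi,\xi]$ vanish, and
$$E_\pm=\bigl(\pm[X,LY],\,[L^*X,Y]\bigr).$$
It follows that $\langle\Psi E_\pm,E_\pm\rangle=\pm2\kappa_L(X,Y)$. Substituting in (2.1) gives $(\frac32-\frac12)\kappa_L(X,Y)$. ∎

*Proof of Theorem C.* Consider the two-parameter family
$$g_{t,s}^*(\xi,\xi)=\langle(I+t\Psi)\xi,\xi\rangle+s\,\phi(y)|X|^2,$$
so that $g_t=g_{t,t^3}$. Give $G$ the right-invariant metric with dual $I+t\Psi$. The orbit map $G\to\mathbb S^p\times\mathbb S^q$ pulls a covector back to its momentum, in the right trivialization. It is therefore a Riemannian submersion onto $g_{t,0}$.

Restrict attention to covectors of round norm at most $2$. Since $|\gamma|\le C|Z|$, Theorem 2.1 and O'Neill's formula give, for small $t>0$,
$$K_{g_{t,0}}\ge\tfrac14|Z|^2-Ct|Z|^2-Ct^2|Z|+t^3\chi-Ct^4\ge\tfrac18|Z|^2+t^3\chi-C't^4 .$$
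Let $h=\partial_sK_{g_{t,s}}$, evaluated at $t=s=0$. Curvature depends smoothly on $(t,s)$, so
$$K_{g_t}(\xi,\eta)\ge\tfrac18\bigl|[\xi,\eta]\bigr|^2+t^3(\chi+h)(\xi,\eta)-C''t^4. \tag{3.1}$$

The metric $g_{0,s}$ is a warped product over $\mathbb S^q$ with warping function $f=(1+s\phi)^{-1/2}$. Its mixed sectional curvatures are $-\operatorname{Hess}f(w,w)/f$. Thus, for unit vectors $v$ and $w$,
$$h\bigl((x\wedge v,0),(0,y\wedge w)\bigr)=\tfrac12\operatorname{Hess}_y\phi(w,w). \tag{3.2}$$

Suppose the conclusion fails. Then, along a sequence $t\to0^+$, there are $g_t$-orthonormal covectors $\xi,\eta_1,\dots,\eta_k$ with $\sum_iK_{g_t}(\xi,\eta_i)\le0$. Pass to a convergent subsequence and keep the same names for the limits, which are orthonormal in the round product. By (3.1), the limits satisfy
$$[\xi,\eta_i]=0\ \text{ for all } i,\qquad \sum_{i=1}^k(\chi+h)(\xi,\eta_i)\le0. \tag{3.3}$$

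For $v,v'\perp x$, the elements $x\wedge v$ and $x\wedge v'$ commute only if $v$ and $v'$ are linearly dependent. If both components of $\xi$ were non-zero, the covectors commuting with $\xi$ and orthogonal to it would form a line. This is impossible because $k\ge2$.

Hence $\xi$ belongs to one factor, and all the $\eta_i$ belong to the other. Lemma 3.1 and (3.2) now show that (3.3) contradicts the hypothesis. ∎

### 3.2. From traces to intermediate Ricci curvature

**Proposition 3.2.** *Let $2\le p\le q$, and let $W\subset\mathbb R^{q+1}$ be a subspace with $\dim W\ge p+1$. Let $L_0\colon\mathfrak{so}(W)\to\mathfrak{so}_{p+1}$ have type $(\tau,\lambda)$, and let $j$ be an integer with*
$$0\le j<\min\{p,\tau/\lambda\},\qquad k:=q-j\ge2.$$
*Assume that $W=\mathbb R^{q+1}$ or $k>p$. Let $\pi$ be the orthogonal projection onto $W$, and put $LY=L_0(\pi Y\pi)$.*

*Then there is $\varepsilon\ge0$ such that the metrics (1.2) with $\phi(y)=\varepsilon|\pi y|^2$ have $\operatorname{Ric}_k>0$ for all small $t>0$.*

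*Proof.* Since $L^*X\in\mathfrak{so}(W)$, we have
$$\kappa_L(X,y\wedge w)=\kappa_{L_0}(X,\pi y\wedge\pi w).$$
Fix $X=x\wedge v$ with $x,v$ orthonormal, and regard this as a quadratic form in $w\in\mathbb R^{q+1}$. It has $y$ in its kernel, its trace is at least $\tau|\pi y|^2$, and its eigenvalues are at most $\lambda|\pi y|^2$.

Any orthonormal $w_1,\dots,w_k\perp y$ can be completed to an orthonormal basis of $y^\perp$ by adding $j$ vectors. Therefore
$$\sum_{i=1}^k\kappa_L(X,y\wedge w_i)\ge(\tau-j\lambda)|\pi y|^2. \tag{3.4}$$

Suppose first that $W=\mathbb R^{q+1}$, and take $\varepsilon=0$. Then (3.4) verifies Theorem C for vectors of the first kind. Vectors of the second kind exist only if $k\le p$. In that case $p-k\le j$, and the same argument applies to $L^*$.

Suppose now that $k>p$, so that there are no vectors of the second kind. Differentiating $\phi$ along a great circle gives
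$$\tfrac12\operatorname{Hess}_y\phi(w,w)=\varepsilon\bigl(|\pi w|^2-|\pi y|^2\bigr)\qquad\text{for unit } w\perp y.$$
The span of the $w_i$ has codimension $j+1$ in $\mathbb R^{q+1}$, so
$$\sum_i|\pi w_i|^2\ge\dim W-j-1\ge p-j.$$
Hence the sum in Theorem C is at least
$$(\tau-j\lambda-\varepsilon k)|\pi y|^2+\varepsilon(p-j).$$
This is positive if $0<\varepsilon<(\tau-j\lambda)/k$. ∎

## 4. Random Bilinear Maps

This section is devoted to Theorem D. Subsection 4.1 expresses $\kappa_{L_S}$ in terms of matrices. Subsection 4.2 shows that, for a Gaussian bilinear map, the relevant traces are close to their means simultaneously for all choices of vectors. The means are computed in Subsection 4.3.

### 4.1. A matrix formula

Let $S$ be a bilinear map on $V_1\times V_2$, put $\|S\|=\max_{|a|=|c|=1}|S(a,c)|$, and let $L=L_S$. Fix orthonormal $x,v\in V_1$ and a unit vector $y\in V_2$. Define $A\in\mathfrak{so}(V_2)$ and $M_{a,c}\colon V_2\to V_1$ by
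$$A=L^*(x\wedge v),\qquad M_{a,c}\,w=L(c\wedge w)a .$$
By (1.1) and (1.3), their operator norms satisfy
$$\|A\|\le2\|S\|^2,\qquad \|M_{a,c}\|\le2\|S\|^2|a||c|. \tag{4.1}$$

**Lemma 4.1.** *The quadratic form $w\mapsto\kappa_L(x\wedge v,y\wedge w)$ has all eigenvalues at most $32\|S\|^6$. Its trace equals*
$$\operatorname{tr}(M_{x,y}^*M_{v,Ay})-\operatorname{tr}(M_{v,y}^*M_{x,Ay})+2\operatorname{tr}(M_{x,y}^*M_{v,y}A). \tag{4.2}$$

*Proof.* Put $B=L(y\wedge w)$ and $B'=L(Ay\wedge w+y\wedge Aw)$. By (1.1),
$$\kappa_L(x\wedge v,y\wedge w)=\langle x\wedge v,[B,B']\rangle=\langle Bx,B'v\rangle-\langle Bv,B'x\rangle .$$
In terms of the matrices above, this is
$$\bigl\langle M_{x,y}w,\,(M_{v,Ay}+M_{v,y}A)w\bigr\rangle-\bigl\langle M_{v,y}w,\,(M_{x,Ay}+M_{x,y}A)w\bigr\rangle .$$
By (4.1), each of the four terms is at most $8\|S\|^6|w|^2$ in absolute value. Since $A$ is skew, $\operatorname{tr}(M_{v,y}^*M_{x,y}A)=-\operatorname{tr}(M_{x,y}^*M_{v,y}A)$, and (4.2) follows. ∎

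### 4.2. Uniform estimates for traces

Let $m_i=\dim_{\mathbb R}V_i\in[N,2N]$ and $U=\mathbb R^N$. Let $T\colon V_1\times V_2\to U$ be the random real bilinear map whose coefficients $T_{ijs}$, in orthonormal bases, are independent centered Gaussians of variance $1/N$. Its law does not depend on the bases.

For $a\in V_1$, $c\in V_2$ and $z\in U$, the *slices* of $T$ are the linear maps
$$P_a=T(a,\cdot)\colon V_2\to U,\qquad Q_c=T(\cdot,c)\colon V_1\to U,\qquad R_z\colon V_2\to V_1,$$
where $\langle R_zc,a\rangle=\langle z,T(a,c)\rangle$. A slice at a unit vector has operator norm at most $\|T\|$.

For unit vectors, $\langle T(a,c),z\rangle$ is Gaussian of variance $1/N$. Using $\frac16$-nets, we obtain
$$\mathbb P(\|T\|>u)\le2\cdot13^{5N}e^{-Nu^2/8}\le2e^{-Nu^2/32}\qquad\text{for }u\ge12. \tag{4.3}$$
In particular, each moment of $\|T\|$ is bounded independently of $N$.

Let $I_\mu$, for $0\le\mu<d_1:=\dim_{\mathbb R}\mathbb K_1$, denote multiplication on $V_1$ by the standard units of $\mathbb K_1$, with $I_0=\mathrm{id}$. Define $J_\nu$ on $V_2$, for $0\le\nu<d_2$, in the same way. These maps are orthogonal. Moreover, $I_\mu I_{\mu'}^*$ and $J_\nu^*J_{\nu'}$ are skew when the two indices differ.

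By a *word* we mean an endomorphism $\mathcal W(u_1,\dots,u_r)$ of $V_2$, with $r\le6$, which is a product of $r$ slices or adjoints of slices, taken at the vectors $u_1,\dots,u_r$. We allow one factor $\pm I_\mu$ or $\pm J_\nu$ between consecutive slices and at either end. The number of possible patterns is bounded independently of $N$.

We write $\widetilde{\mathcal W}$ for the same product, with the $P$-slices, $Q$-slices and $R$-slices taken from three independent copies of $T$.

**Lemma 4.2.** *Fix $\theta>0$. With probability tending to $1$ as $N\to\infty$, uniformly in $m_1,m_2$, we have $\|T\|\le12$ and*
$$\bigl|\operatorname{tr}\mathcal W(u_1,\dots,u_r)-\mathbb E\operatorname{tr}\widetilde{\mathcal W}(u_1,\dots,u_r)\bigr|\le\theta N\,|u_1|\cdots|u_r|$$
*for all words and all vectors $u_1,\dots,u_r$.*

*Proof.* Fix a pattern and unit vectors $u_i$, and put $f(T)=\operatorname{tr}\mathcal W$. All constants below are absolute.

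We first compare the means. Choose orthonormal bases of $V_1$, $V_2$ and $U$ so that each $u_i$ lies in the span of the first six vectors of the corresponding basis. Consider the three disjoint sets of indices
$$\{i\le6,\ j,s>6\},\qquad\{j\le6,\ i,s>6\},\qquad\{s\le6,\ i,j>6\}.$$
For each set, form a tensor that agrees with $T$ on that set and has new independent coefficients elsewhere. The three resulting tensors are independent copies of $T$. Use them, in this order, for the $P$-, $Q$- and $R$-slices of $\widetilde{\mathcal W}$.

Each slice of $\mathcal W$ differs from its counterpart only in the first six rows and columns. The difference thus has rank at most $12$. Replacing the factors one at a time, and using the moment bounds from (4.3), gives
$$\bigl|\mathbb Ef-\mathbb E\operatorname{tr}\widetilde{\mathcal W}\bigr|\le C. \tag{4.4}$$

We next prove concentration. Let $|T|_2$ be the Euclidean norm of the array of coefficients. The Hilbert–Schmidt norm of a slice at a unit vector is at most $|T|_2$. On the set $\mathcal K=\{\|T\|\le12\}$, replacing the factors one at a time therefore gives
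$$|f(T)-f(T')|\le6\cdot12^5\sqrt{2N}\,|T-T'|_2,\qquad |f(T)|\le2N\cdot12^6 .$$
Extend $f|_{\mathcal K}$ to a function $\bar f$ on all tensors that satisfies the same two bounds. By (4.3) and the Cauchy–Schwarz inequality, $|\mathbb E\bar f-\mathbb Ef|\le C$.

As a function of the standard Gaussian vector $\sqrt N\,T$, the function $\bar f$ has Lipschitz constant at most $C$. Hence (2.2) and (4.4) imply, for large $N$,
$$\mathbb P\Bigl(T\in\mathcal K\ \text{ and }\ \bigl|f-\mathbb E\operatorname{tr}\widetilde{\mathcal W}\bigr|>\tfrac12\theta N\Bigr)\le2e^{-c\theta^2N^2}.$$

Finally, let the $u_i$ run through $\frac1{12}$-nets. There are at most $25^{12N}$ tuples and boundedly many patterns, so the total probability of failure tends to zero. The difference being estimated is multilinear in the $u_i$. Its norm is therefore at most twice its maximum on the nets. ∎

### 4.3. The mean value and the proof of Theorem D

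Define $S\colon V_1\times V_2\to U^{d_1d_2}$ by
$$S(a,c)=\bigl(T(I_\mu a,J_\nu c)\bigr)_{\mu,\nu},$$
and put $L=L_S$. Then $\|S\|\le4\|T\|$.

Let $\Pi_i$ be the orthogonal projection of $\mathfrak{so}(V_i)$ onto the subalgebra $\mathfrak u_i$ of $\mathbb K_i$-linear maps. The projections $\Pi_1$ and $\Pi_2$ are obtained by averaging conjugation over the $I_\mu$ and the $J_\nu$, respectively. Hence
$$L=d_1d_2\,\Pi_1L_T\Pi_2. \tag{4.5}$$
Unit scalars act trivially on $\mathfrak u_i$ and preserve its orthogonal complement. Thus $L$ has the invariance required in Theorem D.

For $z=(z_{\mu\nu})\in U^{d_1d_2}$, set
$$\mathcal M(a,c,z)=\sum_{\mu,\nu}I_\mu^*\bigl(R_{z_{\mu\nu}}-Q_{J_\nu c}^*P_{I_\mu a}\bigr)J_\nu,
\qquad
D=\sum_{\mu,\nu}J_\nu^*P_{I_\mu x}^*P_{I_\mu v}J_\nu .$$
Formula (1.3) gives
$$M_{a,c}=\mathcal M\bigl(a,c,S(a,c)\bigr),\qquad A=D^*-D. \tag{4.6}$$

**Lemma 4.3.** *Take the three kinds of slices from independent copies of $T$. Fix orthonormal $x,v\in V_1$, a unit vector $y\in V_2$, and arbitrary $c\in V_2$ and $z,z'\in U^{d_1d_2}$. Then*
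$$\mathbb E\operatorname{tr}\bigl(\mathcal M(x,y,z)^*\mathcal M(v,c,z')\bigr)=\frac{m_1m_2}{N}\langle z,z'\rangle, \tag{4.7}$$
$$\mathbb E\operatorname{tr}\bigl(\mathcal M(x,y,z)^*\mathcal M(v,y,z')A\bigr)\ge N-1. \tag{4.8}$$

*Proof.* For a fixed endomorphism $B$ of $V_1$, and for $u,u'\in U$ and $c,c'\in V_2$, one has
$$\mathbb E\,R_u^*BR_{u'}=\frac{\operatorname{tr}B}{N}\langle u,u'\rangle\,\mathrm{id},
\qquad
\mathbb E\,Q_cBQ_{c'}^*=\frac{\operatorname{tr}B}{N}\langle c,c'\rangle\,\mathrm{id}.$$
We apply these identities to $B=I_\mu I_{\mu'}^*$, whose trace is $m_1\delta_{\mu\mu'}$. Terms containing just one $R$-slice have mean zero. Averaging $\mathcal M(x,y,z)^*\mathcal M(v,c,z')$ over the $Q$- and $R$-slices therefore gives
$$\frac{m_1}{N}\sum_{\mu,\nu,\nu'}J_\nu^*\Bigl(\langle z_{\mu\nu},z'_{\mu\nu'}\rangle\,\mathrm{id}+\langle J_\nu y,J_{\nu'}c\rangle\,P_{I_\mu x}^*P_{I_\mu v}\Bigr)J_{\nu'}. \tag{4.9}$$

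Since $x\perp v$, we have $\mathbb E\,P_{I_\mu x}^*P_{I_\mu v}=0$. Together with $\operatorname{tr}(J_\nu^*J_{\nu'})=m_2\delta_{\nu\nu'}$, this proves (4.7). It also shows that $\mathbb EA=0$.

Now take $c=y$. Then $\langle J_\nu y,J_{\nu'}y\rangle=\delta_{\nu\nu'}$, so (4.9) is the sum of a deterministic matrix and $\frac{m_1}{N}D$. The left side of (4.8) consequently equals
$$\frac{m_1}{N}\,\mathbb E\operatorname{tr}(DA)=\frac{m_1}{N}\,\mathbb E|A|^2,$$
where $|A|^2=\frac12\operatorname{tr}(A^*A)$.

It remains to bound $\mathbb E|A|^2$. By (4.5),
$$A=d_2\,\Pi_2L_T^*\widehat X,\qquad\text{where }\ \widehat X=\sum_\mu I_\mu x\wedge I_\mu v.$$
We have
$$|\widehat X|\ge\langle\widehat X,x\wedge v\rangle=1+\sum_{\mu\ne0}\langle I_\mu x,v\rangle^2\ge1.$$
In the standard orthonormal bases of $\mathfrak{so}(V_1)$ and $\mathfrak{so}(V_2)$, the entries of $L_T$ are
$$\sum_s\bigl(T_{ijs}T_{i'j's}-T_{ij's}T_{i'js}\bigr),\qquad i<i',\ j<j'.$$
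They are uncorrelated, with mean zero and variance $2/N$. For each choice of $\mathbb K_2$, one has $d_2^2\dim\mathfrak u_2\ge m_2(m_2-1)/2$. Hence
$$\mathbb E|A|^2=\frac2N\,|\widehat X|^2\,d_2^2\dim\mathfrak u_2\ge\frac{m_2(m_2-1)}{N}\ge N-1 .$$
Since $m_1\ge N$, inequality (4.8) follows. ∎

*Proof of Theorem D.* Fix a small $\theta>0$, and let $T$ satisfy the conclusions of Lemma 4.2. Then $\|S\|\le48$, so Lemma 4.1 gives the eigenvalue bound $\lambda=32\cdot48^6$.

By (4.6), each term of (4.2) is a sum of boundedly many traces of words. These words are evaluated at vectors of bounded length, namely images of $x,v,y,Ay$ under the $I_\mu$ or $J_\nu$, and components of values of $S$ on $x,v,y,Ay$. Some of these vectors depend on $T$. This causes no difficulty, because Lemma 4.2 holds for all vectors simultaneously.

We may thus replace each trace by the deterministic expression of Lemma 4.3, evaluated at those vectors. The total error is at most $C\theta N$, with $C$ absolute. By (4.7), applied also with $x$ and $v$ exchanged, the first two terms of (4.2) contribute
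$$\frac{m_1m_2}{N}\Bigl(\langle S(x,y),S(v,Ay)\rangle-\langle S(v,y),S(x,Ay)\rangle\Bigr)=\frac{m_1m_2}{N}|Ay|^2\ge0.$$
The equality here is (1.3) with $c=y$ and $c'=Ay$. By (4.8), the last term contributes at least $2(N-1)$. The trace is therefore at least
$$2(N-1)-C\theta N.$$
Taking $\theta=1/(2C)$ makes this at least $N$ for large $N$.

Exchanging the two arguments of $T$ gives a Gaussian map of the same kind and replaces $L$ by $L^*$. With probability tending to $1$, the estimates therefore hold for both $L$ and $L^*$. In particular, a map of type $(N,\lambda)$ exists for all large $N$. ∎

## 5. Products of Rank One Symmetric Spaces

We now combine Proposition 3.2 with Theorem D. Let $N_0,\lambda$ be as in Theorem D, with $N_0\ge4$, and put $\delta_0=\min\{1/\lambda,1/2\}$.

**Theorem 5.1.** *Let $N_0\le p\le q$. Suppose that $\mathbb R^{p+1}$ and $\mathbb R^{q+1}$ are Hermitian vector spaces over $\mathbb K_1,\mathbb K_2\in\{\mathbb R,\mathbb C,\mathbb H\}$. Then the round product metric on $\mathbb S^p\times\mathbb S^q$ is a $C^\infty$-limit of metrics of $\operatorname{Ric}_k>0$, with $k=q-\lfloor\delta_0p\rfloor$, that are invariant under multiplication by unit scalars on each factor.*

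*Proof.* Put $N=p+1$ and $j=\lfloor\delta_0p\rfloor$. Then $j<\min\{p,N/\lambda\}$ and $k=q-j\ge2$.

If $q\le2p+1$, let $W=\mathbb R^{q+1}$. Otherwise $k>p$, and we let $W$ be a $\mathbb K_2$-subspace of real dimension between $N$ and $N+3$. In both cases $N\le\dim W\le2N$.

Theorem D provides an invariant map $L_0\colon\mathfrak{so}(W)\to\mathfrak{so}_{p+1}$ of type $(N,\lambda)$, and Proposition 3.2 applies. The projection $\pi$ commutes with scalars, so every term of (1.2) is invariant. ∎

*Proof of Theorem A.* Let $\delta=\min\{\delta_0,1/N_0\}$. For $p\ge N_0$, apply Theorem 5.1 with $\mathbb K_1=\mathbb K_2=\mathbb R$.

For $p<N_0$ we have $\lfloor\delta p\rfloor=0$, so we must reach $k=q$. Take $W=\mathbb R^{p+1}$ and $L_0=\mathrm{id}$. The quadratic form
$$w\longmapsto\kappa_{L_0}(X,y\wedge w)=\bigl|[X,y\wedge w]\bigr|^2$$
is non-negative. For $X\ne0$ and $y\ne0$ it is not identically zero, since the elements $y\wedge w$ generate $\mathfrak{so}_{p+1}$, which has trivial center. By compactness, $L_0$ has type $(\tau,\lambda')$ for some $\tau,\lambda'>0$.

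Proposition 3.2 now applies with $j=0$, because either $q=p$ and $W=\mathbb R^{q+1}$, or $k=q>p$.

In all cases the metrics are invariant under both antipodal maps, so they descend to $\mathbb{RP}^p\times\mathbb{RP}^q$. ∎

*Proof of Theorem B.* Take $p_0>\max\{16,N_0,8/\delta_0\}$. Then each $M_i$ is a sphere or a projective space over $\mathbb R$, $\mathbb C$ or $\mathbb H$. It is thus the quotient of a sphere of dimension at most $\dim M_i+3$ by a group of unit scalars.

Apply Theorem 5.1 to the product of these two spheres, ordered by dimension, and pass to the quotient by O'Neill's formula. The resulting metric on $M_1\times M_2$ has $\operatorname{Ric}_k>0$ for some
$$k\le q+3-\lfloor\delta_0p\rfloor\le q-\tfrac12\delta_0\,p .$$
This proves the theorem with $\delta=\delta_0/2$. ∎
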